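\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Jor}{\operatorname{J}}

\begin{document}

\title[Optimal bounds for finite group actions on $4$-manifolds]
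{Optimal bounds for finite group actions on $4$-manifolds with nonzero Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S17, 57M60, 20C33}

\begin{abstract}
Let $X$ be a compact, orientable, connected smooth $4$-manifold with $\chi(X)\neq0$, and let $b$ be its total Betti number, maximized over all fields. We prove that every finite group acting smoothly and effectively on $X$ has an abelian subgroup $A$ which is generated by two elements, has a fixed point, and has index at most $c_\epsilon|\chi(X)|\,b^{1+\epsilon}\le c_\epsilon b^{2+\epsilon}$. The exponent $2$ is optimal. If one requires $\chi(X^A)=\chi(X)$, as in a theorem of Mundet i Riera, then the optimal bound on the index for closed $X$ is $\exp((1+o(1))\sqrt{b\log b})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In this paper we determine how the constant in the following theorem of Mundet i Riera \cite{M1} depends on the manifold. Let $X$ be a compact, orientable, connected smooth $4$-manifold with $\chi(X)\ne0$. Then there is a number $C$ such that every finite group $G$ acting smoothly and effectively on $X$ has an abelian subgroup $A$ with $[G:A]\le C$ and $\chi(X^A)=\chi(X)$. Moreover, $A$ is generated by two elements, and it is cyclic if $\chi(X)<0$.

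We measure the size of $X$ by
$$b(X)=\max_{p\text{ prime}}\ \sum_j\dim H_j(X;\FF_p)\ \ge\ |\chi(X)|.$$
Our main result is a four-dimensional counterpart of the Hurwitz bound.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $c_\epsilon$ with the following property. Let $X$ be a compact, orientable, connected smooth $4$-manifold, possibly with boundary, with $\chi(X)\neq0$. Any finite group $G$ acting smoothly and effectively on $X$ has an abelian subgroup $A$, generated by two elements, such that $X^A\neq\emptyset$ and
$$[G:A]\le c_\epsilon\,|\chi(X)|\,b(X)^{1+\epsilon}\le c_\epsilon\,b(X)^{2+\epsilon}.$$
For solvable $G$ the same holds with $\epsilon=0$.
\end{theorem}

The exponent cannot be lowered, even if no fixed point is required.

\begin{theorem}\label{thm:example}
For every prime $p\ge13$ the group $\PSL(2,p)$, whose abelian subgroups have index at least $(p^2-1)/2$, acts smoothly and effectively on a closed, oriented, connected $4$-manifold $X$ with $\chi(X)=-4p$ and $b(X)\le12p+4$.
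\end{theorem}

Hence, among the manifolds of Theorem \ref{thm:main} with $b(X)\le b$, the largest Jordan constant of $\Diff(X)$ is $b^{2+o(1)}$. The same holds for the largest possible size of a smallest orbit. We have not been able to decide whether $\epsilon$ can be removed for nonsolvable groups.

The equality $\chi(X^A)=\chi(X)$ turns out to be far more expensive than a fixed point.

\begin{theorem}\label{thm:Landau}
Let $C(b)$ be the smallest number which serves as the constant $C$ in Mundet i Riera's theorem for all closed $X$ with $b(X)\le b$. Then
$$\log C(b)\sim\sqrt{b\log b}\qquad(b\to\infty).$$
For manifolds with boundary one can take $C\le\exp((1+o(1))\sqrt{2b\log b})$.
\end{theorem}

The theorem of \cite{M1} answered, for these manifolds, Ghys's question of whether $\Diff(X)$ is Jordan, that is, whether its finite subgroups have abelian subgroups of bounded index. Mundet i Riera later proved the Jordan property for compact manifolds of any dimension with $\chi\ne0$ \cite{M2}. In \cite{M3} he extended it to continuous actions and showed that a subgroup of bounded index has a fixed point. The Jordan property fails for $T^2\times S^2$ \cite{CPS}, and arbitrary closed $4$-manifolds are treated in \cite{MS}. These papers do not address the optimal growth of the constants.

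Precise restrictions on homologically trivial actions are due to McCooey \cite{Mc}. Hurwitz-type bounds for the orders of holomorphic and symplectic periodic maps of $4$-manifolds were studied by Chen \cite{Ch}.

From \cite{M1} we take the idea of disregarding the fixed components with vanishing Euler characteristic. The construction in Theorem \ref{thm:example}, which attaches free $2$-cells to a coset graph, is in the spirit of Oliver and Segev \cite{OS}. Unlike \cite{M1}, we use the classification of finite simple groups, except in Theorem \ref{thm:example} and in the solvable case of Theorem \ref{thm:main}.

\subsection{Conventions, notation, and contents}
Manifolds and actions are smooth, and acting groups are finite. For a submanifold $F$ we write $G_F$ for its setwise stabilizer and $G_{(F)}$ for its pointwise stabilizer. The exponent of a group $K$ is $\exp K$, and $n_p$ is the $p$-part of an integer $n$.

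If $X$ has boundary, the action extends to the double $DX$. We have $\chi(DX)=2\chi(X)$, and $b(DX)\le2b(X)$ by Lefschetz duality. So we assume that $X$ is closed. Passing to a subgroup of index at most $2$, we also assume that the effective action of $G$ preserves the orientation. We put
$$\chi=\chi(X)\ne0,\qquad b=b(X),\qquad m=\min_{x\in X}[G:G_x].$$
By Lemma \ref{lemma:SO4} below, proving Theorem \ref{thm:main} amounts to bounding $m$.

Section \ref{s:prelim} collects some counting lemmas. Section \ref{s:solvable} treats solvable groups. Section \ref{s:main} proves Theorem \ref{thm:main}, using a result on groups of Lie type whose proof occupies Section \ref{s:large}. Theorems \ref{thm:example} and \ref{thm:Landau} are proved in Sections \ref{s:example} and \ref{s:Landau}.

\section{Preliminaries}\label{s:prelim}

\subsection{Stabilizers and fixed point sets}
Each $G_x$ embeds in $\SO(4)$ through its action on $T_xX$. For $g\ne1$ the set $X^g$ is a disjoint union of points and closed surfaces, and $\chi(X^g)$ is the Lefschetz number of $g$. The pointwise stabilizer of a surface is cyclic.

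\begin{lemma}\label{lemma:SO4}
Let $K\subset\SO(4)$ be a finite group.
\begin{enumerate}
\item A subgroup of $K$ of index at most an absolute constant $\Jor$ lies in a maximal torus. If $K$ is a $p$-group with $p$ odd, or is abelian with an element of order $>2$, then $K$ itself lies in a maximal torus.
\item If $K$ fixes no nonzero vector, then at least $|K|/8$ of its elements fix no nonzero vector.
\end{enumerate}
\end{lemma}
\begin{proof}
An abelian group with an element of order $>2$ acts by rotations on some plane, and hence on the orthogonal plane. A nonabelian $p$-group with $p$ odd has no faithful real representation of dimension less than $6$. Together with Jordan's theorem this gives (1).

For (2), the average of $\det(1-g)$ over $K$ is $\sum_i(-1)^i\dim(\Lambda^i\RR^4)^K\ge2$, while $\det(1-g)\le16$.
\end{proof}

We use the following classical facts on a group $K$ acting effectively on a closed connected surface $F$. If $\chi(F)<0$, then $|K|\le84|\chi(F)|$. If $\chi(F)>0$, then $K$ has an orbit with at most $12$ points. If $\chi(F)=0$, then any element of $K$ which is a rotation about some point has order at most $6$.

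\begin{lemma}\label{lemma:Smith}
For $g\neq1$, the total rational Betti number of $X^g$ is at most $b$.
\end{lemma}
\begin{proof}
If $g$ has prime order this follows from Smith theory \cite[III.4.3]{Bo}. In general, let $h$ be a power of $g$ of prime order, and let $F$ be a $g$-invariant component of $X^h$. Either $F^g=F$, or $F^g$ is finite. In the second case $|F^g|$ is a Lefschetz number, so it is at most the total Betti number of $F$.
\end{proof}

\subsection{Essential elements}
An \emph{essential component} of $g\neq1$ is a component $F$ of $X^g$ with $\chi(F)\ne0$. We call $g$ \emph{essential} if it has such a component. A subgroup is \emph{inessential} if it contains no essential element.

\begin{lemma}\label{lemma:count}
Let $F$ be an essential component of $g$.
\begin{enumerate}
\item We have $m\le84\,b\,|g^G|$, where $g^G$ is the conjugacy class of $g$.
\item If $g$ lies in a normal subgroup $M$, then $m\le672\,b\,[M:M_{(F)}]$.
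\end{enumerate}
\end{lemma}
\begin{proof}
By the facts on surfaces, $m\le84[G:G_F]|\chi(F)|$. Let $\Sigma\subseteq G\setminus\{1\}$ be invariant under conjugation, and let $\nu$ be the number of $h\in\Sigma$ for which $F$ is a component of $X^h$. Consider the pairs $(h,F')$, where $h\in\Sigma$ and $F'$ is a translate of $F$ which is a component of $X^h$. Counting them with weight $|\chi(F)|$ and using Lemma \ref{lemma:Smith}, we get
$$[G:G_F]\,|\chi(F)|\,\nu\le b\,|\Sigma|.$$
For (1), take $\Sigma=g^G$. For (2), take $\Sigma=M\setminus\{1\}$. Then $\nu\ge|M_{(F)}|/8$: this is clear if $F$ is a surface, and it is Lemma \ref{lemma:SO4}(2) if $F$ is a point.
\end{proof}

If $K$ is inessential, then $\chi(X/K)=|K|^{-1}\sum_{g\in K}\chi(X^g)=\chi/|K|$. In particular $|K|$ divides $\chi$. From now on $Q$ denotes an inessential normal subgroup of $G$, and
$$H=G/Q,\qquad Y=X/Q,\qquad\bar\chi=|\chi(Y)|=|\chi|/|Q|.$$
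For every $y\in Y$ we have $m\le|Q|\,[H:H_y]$.

\begin{lemma}\label{lemma:divide}
For every $p$-subgroup $P\subseteq H$ there is some $y\in Y$ such that $[P:P_y]$ divides $\bar\chi$. For every subgroup $K\subseteq H$ we have
$$|K|\le\Jor\cdot(\exp K)^2\gcd(|K|,\bar\chi).$$
\end{lemma}
\begin{proof}
Take an equivariant triangulation of $Y$. The size of the smallest $P$-orbit of simplices divides the sizes of all the others, so it divides $\bar\chi$.

The group $P_y$ is a quotient of a $p$-subgroup of $\SO(4)$. Thus $|P_y|\le(\exp P)^2$ for odd $p$, and $|P_y|\le\Jor\cdot(\exp P)^2$ for $p=2$. Now multiply over the Sylow subgroups of $K$.
\end{proof}

\section{Solvable groups}\label{s:solvable}

Choose $Q$ maximal among the inessential normal subgroups. If $H=1$, then $m\le|Q|\le|\chi|$. So the solvable case of Theorem \ref{thm:main} follows from the next result.

\begin{proposition}\label{prop:minimal}
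Let $M/Q\simeq S^n$ be a minimal normal subgroup of $H$, with $S$ simple. Then
$$m\le672\Jor\cdot(\exp S)^2\,|\chi|\,b.$$
If $S$ is abelian, then $m\le2688\Jor\cdot|\chi|\,b$.
\end{proposition}
\begin{proof}
By maximality, $M$ contains an essential element. So $m\le672\,b\,|M|$, and the first bound follows from Lemma \ref{lemma:divide}. It remains to treat $S=\ZZ/p$ with $p$ odd.

Let $P$ be a Sylow $p$-subgroup of $M$, so that $M=QP$. Stratify $X$ by stabilizers in $P$. Let $P_1$ have maximal order among the subgroups whose stratum has nonzero Euler characteristic with compact supports. Then $\chi(X^{P_1})\neq0$, and $[P:P_1]$ divides $\chi$. Since $[M:P]$ is prime to $p$ and divides $|Q|$, the index $[M:P_1]$ divides $\chi$.

If $P_1=1$, then $|M|\le|\chi|$ and we are done. Otherwise, take a component $F$ of $X^{P_1}$ with $\chi(F)\ne0$. By Lemma \ref{lemma:SO4}, $F$ is a point or a surface, and it is an essential component of some element of $P_1$. Lemma \ref{lemma:count}(2) gives $m\le672\,b\,[M:P_1]\le672\,b\,|\chi|$.
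\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{Basic idea of the proof}
Proposition \ref{prop:minimal} reduces the problem to the case where $H$ is a product of a few large simple groups of Lie type. If such a group $S$ has characteristic $p$, then $|S|$ is roughly $|S|_p^2$ times the order of a maximal torus. Usually $|S|_p$ nearly divides $\bar\chi$, and it remains to account for the torus. We do this with the Lefschetz character.

When $p$ is large and some $p$-element is essential, this divisibility can fail by a factor $p$ or $p^2$, which is too much. In that situation the homology modulo $p$ is forced to be large, as the following result shows. It is proved in Section \ref{s:large}.

\begin{proposition}\label{prop:large}
For every $d$ there is a constant $c$ with the following property. Let $Q$ be an inessential normal subgroup, and suppose that $H=S\times R$, where $S$ is a product of simple groups of Lie type in characteristic $p\ge c$. Suppose that $|S|\le p^d$, that $|Q|\le p^d$, and that the preimage of $S$ in $G$ contains an essential $p$-element. Then $m\le c\,|\chi|\,b$.
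\end{proposition}

\subsection{Details of the proof}
Suppose that Theorem \ref{thm:main} fails for some $\epsilon$. Then there is a sequence of actions along which $m/(|\chi|b^{1+\epsilon})\to\infty$. We pass to subsequences without comment, and we write $x\lesssim y$ if $x\le y\,m^{o(1)}$. It suffices to prove
\begin{equation}\label{eq:goal}
m\lesssim|\chi|\,b.
\end{equation}
Indeed, this implies $m\le b^3$ eventually, and then $m\le|\chi|b^{1+\epsilon}$, a contradiction.

\subsubsection{Reduction to groups of Lie type}
Take $Q$ maximal. By Proposition \ref{prop:minimal} we may assume that $H\neq1$ and that $H$ has no nontrivial abelian normal subgroup. A group with an abelian subgroup of index $n$ has a normal abelian subgroup of index at most $n^2$ (Chermak--Delgado, see \cite[Theorem 1.41]{Is}). Hence $|H|\le(\Jor m)^2$.

If some simple factor $S$ of the socle of $H$ has $\exp S\lesssim1$, then Proposition \ref{prop:minimal} gives \eqref{eq:goal}. So we may assume that all these factors have exponent at least $m^\eta$, for a fixed $\eta>0$. Their number is then bounded. Since $\exp A_n\le4^n$, the classification shows that they are all of Lie type. Their outer automorphism groups have order $\lesssim1$, so the socle has index $\lesssim1$ in $H$.

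Replace $G$ by the preimage of the socle. This changes $m$ by a factor $\lesssim1$. Then enlarge $Q$ so that it is maximal again; if $H$ becomes trivial we are done. Now
$$H=S_1\times\dots\times S_n,$$
where $n\ge1$ is fixed, each $S_i$ is simple of Lie type with $|S_i|\ge m^\eta$, and the preimage of each $S_i$ contains an essential element. Also $|Q|\le m^3$ and $|H|\le m^3$.

We write a simple group of Lie type as $\bG^\sigma$ modulo its center, where $\bG$ is simple and simply connected, of rank $r$, with $N$ positive roots. The real number $q$ is defined by $|\bG^\sigma|_p=q^N$. For the standard facts on these groups see \cite{Ca,MT}. For each factor $S_i$ we have $|S_i|\lesssim q^{2N+r}$, and
\begin{equation}\label{eq:class}
\text{every conjugacy class of $S_i$ has size }\lesssim q^{2N}.
\end{equation}
Indeed, if $r\to\infty$ then $q^r\lesssim1$. If $r$ is bounded, then $q\to\infty$ and centralizers in $\bG^\sigma$ have at least $(q-1)^r$ elements, because centralizers in $\bG$ have dimension at least $r$.

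\subsubsection{The defining characteristics}
Let $p$ be the characteristic of one of the factors. Let $S$ be the product of the factors of characteristic $p$, and let $U$ be a Sylow $p$-subgroup of $S$. We claim that either \eqref{eq:goal} holds or $|U|\lesssim\bar\chi_p$.

If $p\lesssim1$, then $\exp U\lesssim1$, because a unipotent element of $\bG$ has order at most $p\dim\bG$. So Lemma \ref{lemma:divide} gives the claim. Otherwise $p$ is at least a fixed positive power of $m$. If the preimage of $S$ contains an essential $p$-element, then Proposition \ref{prop:large} gives \eqref{eq:goal}. If it does not, its Sylow $p$-subgroups are inessential, so $|Q|_p|U|$ divides $\chi$. This proves the claim.

Let $u_i$ denote the number $q^N$ for $S_i$. By the claim we may assume that $u_1\cdots u_n\lesssim\bar\chi$.

Suppose that $n\ge2$ and that $u_1$ is the smallest of the $u_i$. Let $g$ be an essential element in the preimage of $S_1$. By \eqref{eq:class},
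$$|g^G|\lesssim|Q|\,u_1^2\lesssim|Q|\,\bar\chi=|\chi|,$$
and Lemma \ref{lemma:count}(1) gives \eqref{eq:goal}.

So we may assume that $H=S$ is simple and that $q^N\lesssim\bar\chi_p$. It now suffices to find $y\in Y$ with $[S:S_y]\lesssim\bar\chi\,b$. In particular, we are done if $|S|\lesssim\bar\chi^{\,2}$. This holds if $r\to\infty$. Hence we may assume that the Lie type is fixed and that $q\to\infty$.

\subsubsection{Types of large rank}
Let $a_1$ and $a_2$ be the multiplicities of $q-1$ and $q+1$ in the order polynomial of $\bG^\sigma$; we leave the Suzuki and Ree groups aside for now. The group $\bG^\sigma$ contains $(\ZZ/(q-1))^{a_1}$ and $(\ZZ/(q+1))^{a_2}$. The orders of these subgroups are prime to $p$ and have bounded greatest common divisor. So Lemma \ref{lemma:divide} gives
\begin{equation}\label{eq:extra}
q^{N+e}\lesssim\bar\chi,\qquad e=\max(a_1-2,0)+\max(a_2-2,0).
\end{equation}
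If $2e\ge r$, then $|S|\lesssim\bar\chi^{\,2}$ and we are done. This covers:
\begin{itemize}
\item the untwisted types with $r\ge4$, where $a_1=r$;
\item ${}^2A_r$ with $r\ge4$ and ${}^2E_6$, where $a_2=r$;
\item ${}^2D_r$ with $r\ge4$, where $a_1,a_2\ge r-1$;
\item $B_3$ and $C_3$, where $a_1=a_2=3$.
\end{itemize}

\subsubsection{Types of small rank}
Each of the remaining groups $\bG^\sigma$ has a cyclic maximal torus $T=\bT^\sigma$ of the following order.
$$\begin{array}{c|c||c|c}
A_1&q+1&{}^3D_4&q^4-q^2+1\\
A_2,\ {}^2A_2&q^2\pm q+1&{}^2B_2&q^2+\sqrt2q+1\\
B_2&q^2+1&{}^2G_2&q^2+\sqrt3q+1\\
G_2&q^2-q+1&{}^2F_4&q^4+\sqrt2q^3+q^2+\sqrt2q+1\\
A_3,\ {}^2A_3&(q^4-1)/(q\mp1)&&
\end{array}$$
In types $A_3$ and ${}^2A_3$ we have $e=1$; let $T_0\subset T$ be the subgroup of order $q^2+1$. In the other types put $e=0$ and $T_0=T$. Thus $|T_0|\sim q^{r-e}$ and \eqref{eq:extra} holds. Moreover:
\begin{itemize}
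\item[(a)] the nonregular elements of $T_0$ have bounded order;
\item[(b)] the characters of $T$ which are fixed by some nontrivial element of $W(\bT)^\sigma$ have boundedly many restrictions to $T_0$.
\end{itemize}

To see this when $T_0=T$, note that $\sigma$ acts irreducibly on the rational character space of $\bT$. An element of $T$ killed by a root is killed by the whole $\sigma$-orbit of that root, and this orbit spans the space. This gives (a). For $1\ne w\in W(\bT)^\sigma$, irreducibility makes $w-1$ an isogeny of $\bT$ of bounded degree. So $(w-1)T$ has bounded index in $T$, which gives (b).

In types $A_3$ and ${}^2A_3$, the elements of $T_0$ have eigenvalues $t^{\pm1},t^{\pm q}$ with $t^{q^2+1}=1$, and these are distinct unless $t^2=1$. The group $W(\bT)^\sigma$ is cyclic of order $4$, and its involution inverts $T_0$. So (a) and (b) hold here too.

Let $L(g)=\chi(Y^g)$ be the Lefschetz character of $\bG^\sigma$. Since $H^*(Y;\QQ)=H^*(X;\QQ)^Q$, the degrees of the distinct irreducible constituents of $L$ add up to at most $b$. We use two results of Deligne and Lusztig \cite[\S\S6--7]{DL}. First, for regular $t\in T$,
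$$L(t)=f(t):=\sum_{\theta}\la L,R_\bT^\theta\ra\,\theta(t),$$
where $\theta$ runs over the characters of $T$. Second, if $\theta$ has trivial stabilizer in $W(\bT)^\sigma$, then $\pm R_\bT^\theta$ is irreducible of degree $|\bG^\sigma|_{p'}/|T|\sim q^N$, and it determines $\theta$ up to $W(\bT)^\sigma$.

We have $q^N\lesssim\bar\chi\le b$. So by (b), the function $f|_{T_0}$ is a linear combination of $\beta\lesssim b/q^N$ characters. Let $t$ be a generator of $T_0$.

Suppose that $f|_{T_0}\ne0$. By the Vandermonde determinant, $f(t^j)\ne0$ for some $1\le j\le\beta$. If $t^j$ is regular, then it has a fixed point $y$, and $|T_0|/\beta\lesssim|S_y|$. If it is not regular, then $|T_0|/\beta$ is bounded by (a), and the same inequality holds for every $y$. In both cases
$$[S:S_y]\lesssim q^{2N+r}\beta/|T_0|\lesssim q^{N+e}\,b\lesssim\bar\chi\,b.$$

Suppose that $f|_{T_0}=0$. By (a), $L|_{T_0}$ vanishes outside a subgroup $T_1$ of bounded order. The multiplicity of a character of $T_0$ in $L$ then depends only on its restriction to $T_1$. Hence $[T_0:T_1]$ divides $L(1)=\pm\bar\chi$. The order of $T_0$ is prime to $p$, and in types $A_3$ and ${}^2A_3$ it shares at most a factor $2$ with $(q\mp1)^3$. So this divisor of $\bar\chi$ can be multiplied with those which gave \eqref{eq:extra}. We obtain $q^{N+r}\lesssim\bar\chi$, and therefore $|S|\lesssim\bar\chi^{\,2}$.

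This proves \eqref{eq:goal}, and with it Theorem \ref{thm:main}. \qed

\section{Groups of Lie type in large characteristic}\label{s:large}

In this section we prove Proposition \ref{prop:large}. The letter $c$ denotes positive constants which depend only on $d$. We assume that $p$ is large in terms of $d$, and we put $k=\overline{\FF}_p$.

By restriction of scalars, $S$ is the quotient of $\bG(\FF_p)$ by its center, where now $\bG$ is a simply connected semisimple group over $\FF_p$ of bounded dimension. Let $r$ be its rank and $N$ its number of positive roots. A Sylow $p$-subgroup $U$ of $S$ has order $p^N$ and exponent $p$. The number of Sylow $p$-subgroups is at most $cp^N$, and $|S|\le cp^{2N+r}$.

\subsection{A module with small cohomology}

\begin{lemma}\label{lemma:W}
There is a nonzero $kS$-module $W$ such that $(u-1)^{\lfloor p/4\rfloor+1}W=0$ for every $p$-element $u\in S$, and
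\begin{equation}\label{eq:W}
\dim H^i(J;W^*\otimes E)\le c\,\frac{\dim W\dim E}{|J|}
\end{equation}
for every subgroup $J\subseteq S$, every $kJ$-module $E$ and every $i\le9$.
\end{lemma}
\begin{proof}
The simple $k\bG(\FF_p)$-modules are the $L(\lambda)$, where $\lambda$ is one of the $p^r$ restricted weights. We use a theorem of Bendel, Nakano, Parshall, Pillen, Scott and Stewart \cite[\S1.4]{BN}. It says that the composition lengths of the projective indecomposable modules of a group $\bG^\sigma$, in defining characteristic, are bounded in terms of the root system and the exponent $\log_pq$, independently of $p$. Applying it to the simple factors, we see that the projective cover $P(\lambda)$ of $L(\lambda)$ has length at most $c$.

Join $\lambda$ to $\mu$ if $L(\mu)$ is a composition factor of $P(\lambda)$. Since the Cartan matrix is symmetric, this defines a graph of degree at most $c$.

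Fix a small $\delta>0$. Call $\lambda$ \emph{generic} if $\la\lambda+\rho,\alpha^\vee\ra$ is at distance at least $\delta p$ from $p\ZZ$ for every root $\alpha$. At most $c\delta p^r$ restricted weights are not generic.

Let $\lambda$ be generic. If $\mu<\lambda$ lies in the dot orbit of $\lambda$ under the affine Weyl group, then $\mu$ is in another alcove, so $\lambda-\mu$ has height at least $\delta p/c$. By the linkage principle \cite[II.6]{Ja} and Weyl's character formula, $L(\lambda)$ therefore has the same weight multiplicities as the Verma module down to depth $\delta p/c$. Hence $\dim L(\lambda)\ge(\delta p/c)^N$.

Let $\Lambda$ be the set of dominant weights $\lambda$ in the root lattice such that $\la\lambda,2\rho^\vee\ra\le p/4$ and all vertices at distance at most $9$ from $\lambda$ are generic. If $\delta$ is small enough in terms of $d$, then $|\Lambda|\ge p^r/c$. Put $W=\bigoplus_{\lambda\in\Lambda}L(\lambda)$. This is an $S$-module of dimension at least $p^{N+r}/c$. An element $u-1$ with $u\in U$ raises heights of weights, which gives the assertion on nilpotency.

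For $i\le9$, the $i$-th term of the minimal projective resolution of $L(\lambda)$ is a sum of at most $c$ modules $P(\mu)$, each with $\mu$ at distance at most $i$ from $\lambda$. So $\dim\Ext^i(W,L(\mu))\le c$ for all $\mu$, and this group vanishes unless $\mu$ is generic. Hence every $kS$-module $E$ satisfies
$$\dim\Ext^i(W,E)\le c\dim E/p^N.$$
This gives \eqref{eq:W} for $J=S$. The general case follows by Shapiro's lemma.
\end{proof}

\subsection{The flag bundle}
Choose an invariant metric on $X$. Let $Z$ be the quotient of the oriented orthonormal frame bundle by a maximal torus $T^2\subset\SO(4)$. Then $Z\to X$ is a bundle with fibre $S^2\times S^2$. So $Z$ is a closed oriented $8$-manifold with $b(Z)\le4b$.

The action on the frame bundle gives canonical embeddings $G_z\hookrightarrow T^2$, for $z\in Z$. In particular $G_z$ is abelian. Along a component $D$ of $Z^g$ the image of $g$ in $T^2$ is constant, so $G_D$ centralizes $g$.

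Let $J\subseteq S$ be a subgroup, with preimage $\hat J$ in $G$. Let $V=\End(W)\otimes V_0$, where $V_0$ is a $kJ$-module with $(u-1)^4V_0=0$ for all $p$-elements $u$. Then for $i\le9$ the Borel equivariant cohomology satisfies
\begin{equation}\label{eq:upper}
\dim H^i_{\hat J}(Z;V)\le c\,b\,\frac{\dim V}{|J|}.
\end{equation}
Indeed, a Sylow $p$-subgroup of $Q$ has order at most $p^d$, so $\dim H^t_Q(Z;k)\le cb$ for $t\le9$. Now apply \eqref{eq:W} in the spectral sequence $H^s(J;V\otimes H^t_Q(Z;k))\Rightarrow H^{s+t}_{\hat J}(Z;V)$.

Furthermore, if $u\in\hat J\setminus Q$ has order $p$, then $(u-1)^{p-1}V=0$. Hence
\begin{equation}\label{eq:periodic}
H^{2j}(\la u\ra;V)=V^u\qquad\text{for all }j\ge0.
\end{equation}

Let $M$ be the preimage of $S$. We now choose an element $u\in M\setminus Q$ of order $p$ and a component $D$ of $Z^u$ with $\chi(D)\ne0$. There are two cases.

\emph{Case I: some $M_x$, with $x\in X$, has a noncyclic Sylow $p$-subgroup.} This subgroup fixes a point $z\in Z$ over $x$, and it contains the $p$-torsion of $T^2$. A general element $u$ of order $p$ in it has $x$ and $z$ as isolated fixed points. Then $u$ is essential, so $u\notin Q$. We take $D=\{z\}$.

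\emph{Case II: all the $M_x$ have cyclic Sylow $p$-subgroups.} Then $|U_y|\le p$ for all $y\in Y$, so Lemma \ref{lemma:divide} gives
\begin{equation}\label{eq:Up}
|Q|\,|U|/p\le|\chi|.
\end{equation}
Let $u\in M$ be an essential $p$-element, with essential component $F$. Then $u\notin Q$ and $u^p\in Q$.

We claim that $u^p=1$. Otherwise, the component of $X^{u^p}$ containing $F$ is either $F$ itself, or a surface on which $u$ is a rotation of order $p>6$. In both cases $u^p$ would be essential.

Let $D$ be a component of $Z^u$ over $F$. If $F$ is a point, then $D$ is a point or a sphere. If $F$ is a surface, then $D$ is a finite covering of $F$. For $z\in D$ the Sylow $p$-subgroup of $M_z$ is cyclic and contains $u$, so it embeds in $U$ and equals $\la u\ra$.

In both cases the distinct $G$-translates of $D$ are disjoint; let $\Omega$ be the set of them. The group $G_D$ centralizes $u$, so it preserves the orientation that $u$ defines on the normal bundle of $D$. By the facts on surfaces,
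\begin{equation}\label{eq:mD}
m\le84\,|\Omega|\,|\chi(D)|.
\end{equation}

\subsection{Points and spheres}
Suppose that $\chi(D)>0$. Then $M_D=P\times K$, where $P$ is a $p$-group and $K$ has order prime to $p$. This is clear if $D$ is a point. If $D$ is a sphere, a Sylow $p$-subgroup of $M_D$ fixes a point of $D$, so it is the central subgroup $\la u\ra$.

Take $J=S$ and $V=\End(W)$. By the Cauchy--Schwarz inequality, $\dim V^K\ge\dim V/|K|$. The invariants of a $p$-group $P$ make up at least a fraction $1/|P|$ of any $kP$-module. Hence $\dim V^{M_D}\ge\dim V/|M_D|$, and likewise for every translate of $D$.

Let $\Sigma$ be the union of the members of $\Omega$, and let $\kappa\in\{6,8\}$ be its codimension. Summing over the $M$-orbits in $\Omega$, we get
$$\dim H^0_M(\Sigma;V)\ge|\Omega|\dim V/|M|.$$

The Gysin map $H^0_M(\Sigma;V)\to H^\kappa_M(Z;V)$ is injective. Indeed, its composition with restriction to $\Sigma$ is multiplication by the Euler class of the normal bundle. Restricted to $\la u\ra$ and a point of $D$, this class is nonzero, and multiplication by it is injective by \eqref{eq:periodic}. The same applies to each translate of $D$.

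So \eqref{eq:upper} gives $|\Omega|\le cb|Q|\le cb|\chi|$, and we conclude by \eqref{eq:mD}.

\subsection{Surfaces with negative Euler characteristic}
Suppose that $\chi(D)<0$, so that we are in Case II and $F$ is a surface.

First, no nontrivial $g\in Q$ fixes a point of $D$. Otherwise $g$ commutes with $u$ and fixes a point $x\in F$. The component of $X^g$ through $x$ is a surface with $\chi=0$, so it differs from $F$. Then $u$ acts on it as a rotation of order $p>6$, which is impossible.

Let $\bar u$ be the image of $u$ in $S$. We choose a subgroup $J\subseteq S$ and a $J$-invariant set $\mathcal C\subseteq J\cap\bar u^S$ such that
\begin{equation}\label{eq:proportion}
|\mathcal C|/|\bar u^S|\ge p/(c|U|).
\end{equation}
There are three possibilities.

(i) \emph{$\bar u$ lies in more than one Sylow $p$-subgroup of $S$.} Then it lies in at least $p+1$ of them. Take $J=U$ and $\mathcal C=U\cap\bar u^S$.

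(ii) \emph{$\bar u$ is a regular unipotent element of $\bG$.} Take $J=S$ and $\mathcal C=\bar u^S$. The centralizer of $\bar u$ in $S$ is a $p$-group.

(iii) \emph{$\bar u$ is not regular, and $U$ is the only Sylow $p$-subgroup containing it.} The coordinates of $\bar u$ vanish on some Frobenius orbit of simple roots. Consider the corresponding minimal parabolic subgroup, with unipotent radical $U'$. The derived group of its Levi subgroup is $\SL(2,q')$ or $\SU(3,q')$, where $q'$ is a power of $p$.

The image of $\bar u$ in that group is nontrivial, because $U'$ lies in several Sylow subgroups. Since its simple root coordinates vanish, the group is $\SU(3,q')$ and the image is a transvection. Let $\SL(2,q')\subset\SU(3,q')$ be the subgroup generated by the transvection group containing it and the opposite one. Put $J=U'\rtimes\SL(2,q')$, and let $\mathcal C$ be the union of the $J$-conjugates of $U\cap\bar u^S$.

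All elements of $U\cap\bar u^S$ are conjugate to $\bar u$ under $N_S(U)$. So they lie in $J$ and map to nontrivial elements of one Sylow $p$-subgroup of $\SL(2,q')$. Thus $|\mathcal C|=(q'+1)|U\cap\bar u^S|$, which gives \eqref{eq:proportion}. For $v\in\mathcal C$, the centralizer $C_J(v)$ has a normal Sylow $p$-subgroup of index at most $2$, and its involutions map to $-1\in\SL(2,q')$.

\medskip
In (i) and (ii) take $V=\End(W)$. In (iii) take $V=\End(W)\otimes(V_3\oplus V_4)$, where $V_j$ is the $(j-1)$-th symmetric power of the natural module of $\SL(2,q')$.

The assignment $gD\mapsto g\bar ug^{-1}$ is a well defined equivariant map from $\Omega$ onto $\bar u^S$, because $H=S\times R$. Let $\Omega'$ be the preimage of $\mathcal C$, so that $|\Omega'|\ge p|\Omega|/(c|U|)$. We claim that every $D'\in\Omega'$ satisfies
\begin{equation}\label{eq:lower}
\dim H^9_\Delta(D';V)\ge\frac{|\chi(D)|\dim V}{4|\Delta|},\qquad\text{where }\Delta=\hat J_{D'}.
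\end{equation}

To prove this we may take $D'=D$. Let $\Delta_0\subseteq\Delta$ be the preimage of the Sylow $p$-subgroup of $C_J(\bar u)$. Stabilizers in $\Delta_0$ of points of $D$ meet $Q$ trivially, so they are $p$-groups, and hence equal to $\la u\ra$. Thus $E=D/\Delta_0$ is a closed oriented surface with $\chi(E)=p\chi(D)/|\Delta_0|$.

The spectral sequence $H^s(E;H^t(\la u\ra;V))\Rightarrow H^{s+t}_{\Delta_0}(D;V)$ has three columns, so the middle one survives. Using \eqref{eq:periodic}, we get
$$\dim H^9_\Delta(D;V)\ge\dim H^1(E;V^u)^{\Delta/\Delta_0}\ge-\xi,$$
where $\xi$ is the Euler characteristic of $H^*(E;V^u)^{\Delta/\Delta_0}$. Since $\dim V^u\ge\dim V/p$, it suffices to show that $-\xi\ge|\chi(E)|\dim V^u/4$.

This is clear if $\Delta=\Delta_0$. Otherwise we are in (iii) and $[\Delta:\Delta_0]=2$. For an involution $g\in\Delta\setminus\Delta_0$, let $\tau(g)$ be the difference between the dimensions of its two eigenspaces in $V^u$. We show that
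\begin{equation}\label{eq:tau}
|\tau(g)|\le\dim V^u/6.
\end{equation}
Let $A^\pm\subseteq\End(W)$ be the eigenspaces of $g$, and put $e_j^\pm=\dim(A^\pm\otimes V_j)^u$. The element $u$ acts on $V_j$ as a single Jordan block. So $e_j^\pm=\sum_a\min(a,j)$, where $a$ runs over the sizes of the Jordan blocks of $u$ on $A^\pm$. In particular $0\le e_4^\pm-e_3^\pm\le e_3^\pm/3$. Since $g$ acts as $1$ on $V_3$ and as $-1$ on $V_4$, we have $\tau(g)=(e_3^+-e_3^-)-(e_4^+-e_4^-)$. This gives \eqref{eq:tau}.

The group $\Delta/\Delta_0$ acts on $E$ preserving the orientation. If it acts trivially, then $2\xi=\chi(E)(\dim V^u+\tau(g))$ for some such $g$. Otherwise it has at most $4+|\chi(E)|\le3|\chi(E)|$ fixed points. Counting cells, $2\xi$ is then $\chi(E)\dim V^u$ plus one term $\tau(g)$ for each fixed point. In both cases \eqref{eq:tau} gives the required bound on $\xi$. This proves \eqref{eq:lower}.

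Let $\Sigma\subset Z$ be the set of points whose stabilizer in $\hat J$ has order divisible by $p$. It is the disjoint union of the fixed point sets of the subgroups of order $p$, so the members of $\Omega'$ are components of $\Sigma$. Since $\dim Z=8$, restriction gives an isomorphism $H^9_{\hat J}(Z;V)\simeq H^9_{\hat J}(\Sigma;V)$. Summing \eqref{eq:lower} over the $\hat J$-orbits in $\Omega'$ and using \eqref{eq:upper}, we get
$$\frac{|\Omega'|\,|\chi(D)|\dim V}{4|\hat J|}\le c\,b\,\frac{\dim V}{|J|}.$$
Therefore $|\Omega||\chi(D)|\le cb|Q||U|/p$. By \eqref{eq:Up} and \eqref{eq:mD}, this finishes the proof of Proposition \ref{prop:large}. \qed

\section{Examples: proof of Theorem \ref{thm:example}}\label{s:example}

Let $G=\PSL(2,p)$. Let $T_1$ and $T_2$ be cyclic subgroups of orders $(p-1)/2$ and $(p+1)/2$. For $p\ge13$ they generate $G$. Every nontrivial element of order prime to $p$ fixes exactly two points of $G/T_1\sqcup G/T_2$. The permutation characters $\pi_i$ of $G/T_i$ satisfy $\pi_1-\pi_2=2\St$, where $\St$ is the Steinberg character, of degree $p$. We write $\Reg$ for the regular character. For the modular representation theory used below, see \cite{Al}.

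Let $\Gamma_0$ be the connected graph with vertex set $G/T_1\sqcup G/T_2$ and with one edge from $gT_1$ to $gT_2$ for each $g\in G$. Let $\Gamma$ be obtained by attaching, at each vertex of $G/T_1$, two loops fixed by the stabilizer of that vertex. Then
$$\mathcal M:=H_1(\Gamma;\ZZ)=H_1(\Gamma_0;\ZZ)\oplus\ZZ[G/T_1]^2$$
has character $\Reg+2\St+1$.

\begin{lemma}\label{lemma:local}
For every prime $\ell$ there is a $G$-map $\FF_\ell G\to\mathcal M\otimes\FF_\ell$ whose kernel has dimension at most $2p$.
\end{lemma}
\begin{proof}
Put $k=\FF_\ell$, and let $\Omega$ now denote the Heller shift. If $\ell\nmid|G|$, the character of $\mathcal M$ shows that there is an injective map.

Let $\ell=p$. The chain modules $C_0,C_1$ of $\Gamma$ are projective, and comparing characters gives $C_1\simeq C_0\oplus kG\oplus\St^2$. Let $P_1\to P_0\to k$ be the beginning of the minimal projective resolution; here $\dim P_1=2p$. By Schanuel's lemma,
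$$(\mathcal M\otimes k)\oplus P_1\simeq\Omega^2k\oplus P_0\oplus kG\oplus\St^2.$$
Projecting the summand $kG$ to $\mathcal M\otimes k$ gives the required map.

Finally, let $\ell\ne p$ divide $|G|$. The normalizer $K$ of a Sylow $\ell$-subgroup is dihedral or isomorphic to $A_4$, so it acts effectively by rotations on $S^2$. Consider the points with nontrivial stabilizer in $K$, in $\Gamma_0$ and in $S^2$. These two finite $K$-sets are isomorphic: in both, the stabilizers are cyclic, and each nontrivial cyclic subgroup fixes two points.

The remaining cells of $\Gamma_0$ and $S^2$ are permuted freely. So the two reduced chain complexes are isomorphic in the stable category of $kK$. This means that $\Omega H_1(\Gamma_0;k)$ restricts to $K$ as $k$ plus a projective module. By the Green correspondence, $H_1(\Gamma_0;k)$ is the sum of $\Omega^{-1}k$ and a projective $kG$-module.

Let $B\supset T_1$ be a Borel subgroup. The group $T_1$ has index $p$ in $B$, and it acts freely on $B/T_1$ away from the base point. So $k[B/T_1]$ is $k$ plus a projective module, and $k[G/T_1]$ is $k[G/B]$ plus a projective module. Altogether,
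$$\mathcal M\otimes k\simeq\Omega^{-1}k\oplus k[G/B]^2\oplus P,\qquad P\text{ projective}.$$
Let $I$ be the injective hull of $k$. The projective module $I\oplus P$ has Brauer character $\Reg$, so it is isomorphic to $kG$. It maps onto $\Omega^{-1}k\oplus P$ with one-dimensional kernel.
\end{proof}

We pass from single primes to all primes by Ekedahl's sieve \cite{Ek}. It applies to a closed subscheme $\mathcal Z\subset\mathbb A^n_\ZZ$ such that $\mathcal Z_\CC$ has codimension at least $2$ and $\mathcal Z(\FF_\ell)\ne\FF_\ell^n$ for all primes $\ell$. It provides a point of $\ZZ^n$ which lies outside $\mathcal Z$ modulo every prime.

Identify $\mathcal M$ with $\ZZ^n$. Let $\mathcal Z$ be the locus of those $\gamma$ for which the map $a\mapsto a\gamma$ on the group algebra has a kernel of dimension greater than $2p$. Lemma \ref{lemma:local} gives the condition at each prime.

Over $\CC$, an element $\gamma$ consists of one matrix $\gamma_\psi$ for each irreducible character $\psi$, with $\psi(1)$ rows and at least as many columns. The kernel has dimension $\sum_\psi\psi(1)(\psi(1)-\operatorname{rk}\gamma_\psi)$. Since $\psi(1)\le p+1$, on $\mathcal Z$ the ranks drop by at least $2$ in total. So $\mathcal Z_\CC$ has codimension at least $2$. Hence there is some $\gamma\in\mathcal M$ for which the kernel has dimension at most $2p$ modulo every prime.

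Now thicken $\Gamma$ to an oriented $5$-dimensional $G$-handlebody $W_1$. Its $0$-handles are $G\times_{T_i}(D^2\times D^3)$, where $T_i$ rotates $D^2$ faithfully. The edges of $\Gamma_0$ become a free orbit of $1$-handles. The loops become two orbits $G\times_{T_1}(D^1\times D^2\times D^2)$, attached at points of $0\times\partial D^3$.

The nonfree locus has codimension $2$ in the $4$-manifold $\partial W_1$, and $\pi_1(\partial W_1)\simeq\pi_1(W_1)$. By general position, $\gamma$ is represented by an embedded circle in $\partial W_1$ which is disjoint from its nontrivial translates. Attach a free orbit of $2$-handles along these circles, and call the result $W_2$.

We have $\chi(W_2)=\chi(\Gamma)+|G|=-2p$ and $\dim H_2(W_2;\FF_\ell)\le2p$ for all $\ell$. Hence $b(W_2)\le6p+2$. The manifold $X=\partial W_2$ is connected and has $\chi(X)=-4p$. By Lefschetz duality, $b(X)\le12p+4$. Finally, the abelian subgroups of $G$ have order at most $p$. \qed

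\section{The Euler characteristic of the fixed point set: proof of Theorem \ref{thm:Landau}}\label{s:Landau}

We use three known results.
\begin{itemize}
\item The maximal order of a permutation of $n$ letters is $\exp((1+o(1))\sqrt{n\log n})$ \cite{La}.
\item The same estimate holds for the elements of finite order in $\GL(n,\QQ)$ \cite{LN}.
\item The minimal degree of a faithful permutation representation of an abelian group is the sum of the orders of its primary cyclic factors \cite{Jo}.
\end{itemize}
By the first and the third, an abelian permutation group of degree $n$ which is generated by two elements has order at most
\begin{equation}\label{eq:two}
\exp\bigl((1+o(1))\sqrt{2n\log n}\bigr).
\end{equation}

\subsection{The upper bound}
By Theorem \ref{thm:main}, at the cost of an index $O(b^3)$ we may assume that $G$ is abelian and generated by two elements. For a subgroup $K$, let $\kappa(K)$ be the smallest index of a cyclic subgroup of $K$.

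If $\kappa(G)\le100b^2$, take a cyclic subgroup of that index, and let $A$ be the kernel of its action on $H^*(X;\QQ)$. Then $\chi(X^A)=\chi$ by the Lefschetz formula, and \cite{LN} gives the bound on $[G:A]$.

Assume from now on that $\kappa(G)>100b^2$. Let $\Phi$ be the set of points which are isolated fixed points of some element of $G$.

Let $g\neq1$ and let $F$ be a component of $X^g$. The group $G$ permutes the components of $X^g$, so $[G:G_F]\le b$ and $\kappa(G_F)>100b$. If $F$ is a surface, then $G_{(F)}$ is cyclic, so $|G_F/G_{(F)}|>100b$. This forces $\chi(F)\ge0$. If $F=\{x\}$, then $G_x$ lies in a maximal torus, and on each of the two invariant planes its kernel and its image have order greater than $100b$.

Suppose that $F$ is a surface containing a point $x\in\Phi$. Then $T_xF$ is one of these planes, so $\chi(F)\ne0$. The group $G_{(F)}$ contains an element of order $>2$, which orients the normal bundle of $F$ in a $G_F$-invariant way. Hence $F$ is a sphere, and $G_F$ acts on it as a cyclic group of rotations. The set $F\cap\Phi$ consists of the two poles $x$ and $x'$, and $G_x=G_F=G_{x'}$. Moreover $x'\notin Gx$, because an element taking $x$ to $x'$ would preserve $F$.

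Conversely, if $F$ is a surface with $\chi(F)>0$, then $G_F$ contains a nontrivial rotation of $F$. Its center lies in $\Phi$ by Lemma \ref{lemma:SO4}(2). We have thus shown that $\chi(F)=|F\cap\Phi|$ for every component $F$. So
\begin{equation}\label{eq:Phi}
\chi(X^g)=|\Phi^g|\qquad\text{for all }g\ne1.
\end{equation}

Each point of $\Phi$ is an isolated fixed point of at least $|G|/(8b)$ elements, and each element has at most $b$ isolated fixed points. Hence $|\Phi|\le8b^2$. By \eqref{eq:Phi}, the Lefschetz character and the permutation character of $\Phi$ agree away from the identity, so $|G|$ divides $\chi-|\Phi|$. Since $|G|>100b^2$, we conclude that $|\Phi|=\chi$. In particular, this case does not occur when $\chi<0$.

Let $A$ be the kernel of the action of $G$ on $\Phi$. Every point of $\Phi$ lies on one of the spheres above, so every stabilizer which occurs in $\Phi$ occurs in at least two orbits. Keeping one orbit for each stabilizer, we obtain a faithful action of $G/A$ on at most $b/2$ points. By \eqref{eq:two},
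$$[G:A]\le\exp\bigl((1+o(1))\sqrt{b\log b}\bigr).$$

If $A$ is cyclic, then $\chi(X^A)=\chi$ by \eqref{eq:Phi}. If $A\simeq(\ZZ/2)^2$, replace it by the trivial group. In all other cases $A$ does not embed in $\SO(3)$, so $X^A$ is finite. Then $X^A=\Phi$ by Lemma \ref{lemma:SO4}(2). This proves the upper bound for closed manifolds.

In every case the components of $X^A$ have even dimension. If $X$ has boundary, apply the result to $DX$. Then $(\partial X)^A$ is a closed manifold with components of odd dimension, so $2\chi(X^A)=\chi(DX^A)=2\chi(X)$. This gives the last assertion of the theorem.

\subsection{The lower bound}
Let $\ell_1,\dots,\ell_t$ be the primes up to $y$, with product $n$ and sum $s$. Let $\Sigma$ be an oriented Seifert $3$-manifold over $S^2$ with exceptional fibres of multiplicities $n/\ell_1,\dots,n/\ell_t$. Its fundamental group is generated by $t+1$ elements. So $X_0=\Sigma\times S^1$ has $b(X_0)\le4t+8$ and $\chi(X_0)=0$.

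The group $G=\ZZ/n\subset S^1$ acts effectively on $X_0$, and for each $i$ it has an orbit with $\ell_i$ points. The stabilizer of such a point acts on the tangent space by rotating one plane. We can therefore blow up these orbits equivariantly. The resulting manifold $X$ has $\chi(X)=s$ and $b(X)\le s+4t+8$.

For $g\in G$ we have $\chi(X_0^g)=0$, and each blown-up point fixed by $g$ adds $1$ to the Lefschetz number. Thus $\chi(X^g)$ is the sum of those $\ell_i$ which do not divide the order of $g$. So $\chi(X^A)=\chi(X)$ holds only for the trivial subgroup $A$, and
$$C(s+4t+8)\ge n.$$
By the prime number theorem, $\log n\sim y$ and $s+4t+8\sim y^2/(2\log y)$. Given $b$, take the largest prime $y$ with $s+4t+8\le b$. Then $y\sim\sqrt{b\log b}$, and the lower bound follows. \qed

\end{document}
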